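\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\FW}{FW}
\DeclareMathOperator{\SD}{SD}
\newcommand\RR{{\mathbb R}}
\newcommand\0{{\mathbf 0}}

\title{The breakdown point of Fermat--Weber problems\\ from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Com\u{a}neci and Plastria proved that Fermat--Weber points under a finite gauge of skewness $\sigma$ have breakdown point $1/(1+\sigma)$.
We derive both halves of their theorem from one elementary inequality, applied once to the corrupted part of the sample and once to the uncorrupted part.
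No duality or subdifferential calculus is needed.
The proof recovers their displacement bound below the threshold and adds an explicit rate of escape above it.
As complements, we show that a norm is uniformly robust exactly when it is polyhedral, and we extend the formula to convex M-estimators.
\end{abstract}

\section{Introduction} \label{sec:intro}

A location estimator is of little use on real data if a few wrong observations can carry it arbitrarily far.
The breakdown point measures the share of the data that must be altered before this can happen.
For the Euclidean Fermat--Weber point, also called the geometric median, Lopuha\"a and Rousseeuw~\cite{LR} showed that this share is one half.

Under an asymmetric distance, outliers pull harder in some directions than in others, and a smaller share suffices.
Com\u{a}neci and Plastria~\cite{CP} determined it for every finite gauge: it is $1/(1+\sigma)$, where $\sigma$ is the skewness.
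Spatial quantiles of order $\alpha$ form a special case, with value $(1-\alpha)/2$.
They are studied in detail by Konen and Paindaveine~\cite{KP} and, on Hadamard manifolds, by Shin and Oh~\cite{SO}.

For general gauges, the only proof we know is that of~\cite{CP}, which treats the two bounds by different methods.
The upper bound uses the skewness of the dual gauge, the structure of subdifferentials in skewness directions, and the outer semi-continuity of the subdifferential.
The lower bound, adapted from~\cite{LR}, encloses the sample in an auxiliary ball and examines where certain segments cross its boundary.

We replace both arguments by Lemma~\ref{lem:key}, which compares the objective values at two points.
For symmetric distances, this comparison is a standard way of bounding the displacement of a median; see Minsker~\cite[Lemma~2.1]{Minsker}, Cohen et al.~\cite{CLMPS} and Allouah et al.~\cite{AFGGPS}.
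Its one-point case gives the majority theorem of Witzgall~\cite{Witzgall} and its asymmetric version by Plastria~\cite{Plastria}.
Our lower bound is a direct adaptation of this known argument.

What we add is that the same inequality also proves the sharp upper bound, provided that the two directions of travel are kept as separate terms.
One lets the outliers play the role of the sample, and the remaining points that of the outliers.
This exchange of roles comes from the classical bound for translation equivariant estimators~\cite[Theorem~2.1]{LR}, which by itself gives only the value $1/2$.

\subsection{Fermat--Weber problems}

Our terminology follows~\cite{CP}.
A \emph{weighted set} $(A,w)$ is a function $w:\RR^d\to[0,\infty)$ with finite support $A$, and its total weight is $w_A:=\sum_{a\in A}w_a$.
Weighted sets are added by adding their weight functions.
A \emph{sample} is a non-empty weighted set; when we split a sample into two summands, one of them may be empty.

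Given a gauge $\gamma$ (see section~\ref{sec:gauge}), the \emph{Fermat--Weber points} of a sample $(A,w)$ are the minimizers of
\[x\mapsto\sum_{a\in A}w_a\gamma(x-a),\qquad x\in\RR^d.\]
They form the set $\FW_\gamma(A,w)$.

\subsection{Breakdown points}

Let $0\leq\tau<1$.
A sample $(A',w')$ is a \emph{$\tau$-corruption} of $(A,w)$ if we can write
\begin{equation} \label{eq:corruption}
    (A,w)=(D,u)+(C,\bar w),\qquad (A',w')=(D,u)+(C',\bar w')
\end{equation}
with $\bar w'_{C'}=\bar w_C\leq\tau w_A$.
Thus $(D,u)$ is the part left in place, and $u_D=w_A-\bar w_C$.

\begin{definition}
    The Fermat--Weber point is \emph{$\tau$-robust} if, for each sample, the Fermat--Weber points of all its $\tau$-corruptions lie in a common bounded set.
    The supremum $\tau^\star$ of these $\tau$ is the \emph{breakdown point}.
    The gauge is \emph{uniformly robust} if, for each sample, one bounded set serves for all $\tau<\tau^\star$.
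\end{definition}

\subsection{Outline}

Section~\ref{sec:gauge} contains the inequality.
We deduce the upper bound in section~\ref{sec:upper} and the lower bound in section~\ref{sec:lower}.
These three sections give a complete proof of Theorems~3.4 and~4.1 and Corollary~4.2 of~\cite{CP}.

The rest of the paper is not needed for that proof.
Sections~\ref{sec:uniform} and~\ref{sec:norms} treat uniform robustness and settle a conjecture of~\cite{CP} on norms.
We end with the extension to convex M-estimators.

\section{Gauges and skewness} \label{sec:gauge}

Throughout, $\gamma:\RR^d\to[0,\infty)$ is a finite gauge: it vanishes only at $\0$, and
\[\gamma(\lambda x)=\lambda\gamma(x),\qquad \gamma(x+y)\leq\gamma(x)+\gamma(y)\qquad(x,y\in\RR^d,\ \lambda\geq0).\]
Such a function is continuous, and its unit ball $B_\gamma=\{x:\gamma(x)\leq1\}$ is compact.
The \emph{skewness} is $\sigma:=\max_{x\neq\0}\gamma(x)/\gamma(-x)\geq1$, so
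\begin{equation} \label{eq:skew}
    \gamma(-x)\leq\sigma\gamma(x)\quad\text{for all }x\in\RR^d.
\end{equation}
Since the maximum is attained, there are vectors $v$ with
\begin{equation} \label{eq:direction}
    \gamma(v)=1,\qquad\gamma(-v)=1/\sigma.
\end{equation}
These are the \emph{skewness directions}, and their set is $\SD_\gamma$.

We measure the spread of a weighted set $(P,p)$ around a point $y$ by the total length of the round trips from $y$:
\[S_{P,p}(y):=\sum_{a\in P}p_a\bigl(\gamma(a-y)+\gamma(y-a)\bigr).\]

\begin{lemma} \label{lem:key}
    If $x$ is a Fermat--Weber point of $(P,p)+(Q,q)$, then for every $y\in\RR^d$
    \[p_P\,\gamma(x-y)-q_Q\,\gamma(y-x)\leq S_{P,p}(y).\]
\end{lemma}

\begin{proof}
    For $a\in P$ and $b\in Q$, the triangle inequality gives
    \begin{equation} \label{eq:triangles}
        \gamma(x-a)\geq\gamma(x-y)-\gamma(a-y),\qquad
        \gamma(x-b)\geq\gamma(y-b)-\gamma(y-x).
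    \end{equation}
    The objective value at $x$ is at most that at $y$, so
    \begin{align*}
        0&\geq\sum_{a\in P}p_a\bigl(\gamma(x-a)-\gamma(y-a)\bigr)+\sum_{b\in Q}q_b\bigl(\gamma(x-b)-\gamma(y-b)\bigr)\\
         &\geq p_P\,\gamma(x-y)-S_{P,p}(y)-q_Q\,\gamma(y-x).\qedhere
    \end{align*}
\end{proof}

\section{The upper bound on the breakdown point} \label{sec:upper}

We first take $P$ to be the corrupted part and let $y$ travel with it, so that the spread stays constant.

\begin{theorem} \label{th:upper}
    Let $(A,w)=(D,u)+(C,\bar w)$ with $\bar w_C/w_A>1/(1+\sigma)$, and let $v\in\SD_\gamma$ and $M>0$.
    Move each point $c$ of $(C,\bar w)$ to $c-Mv$, keeping its weight.
    Then every Fermat--Weber point $x$ of the new sample satisfies
    \begin{equation} \label{eq:escape}
        w_A\,\gamma(-x)\geq(\bar w_C-u_D/\sigma)\,M-S_{C,\bar w}(\0).
    \end{equation}
    In particular, given a bounded set $U$, all these points lie outside $U$ once $M$ is large enough.
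\end{theorem}

\begin{proof}
    Lemma~\ref{lem:key}, with the moved part as $(P,p)$, with $(Q,q)=(D,u)$ and with $y=-Mv$, gives
    \[\bar w_C\,\gamma(x+Mv)-u_D\,\gamma(-x-Mv)\leq S_{C,\bar w}(\0).\]
    By the triangle inequality and \eqref{eq:direction}, we have $\gamma(x+Mv)\geq M-\gamma(-x)$ and $\gamma(-x-Mv)\leq M/\sigma+\gamma(-x)$.
    Substituting yields \eqref{eq:escape}.
    The hypothesis says that $\bar w_C-u_D/\sigma>0$, so the right side of \eqref{eq:escape} tends to infinity with $M$, while the left side is bounded on $U$.
\end{proof}

\section{The lower bound on the breakdown point} \label{sec:lower}

Next we take $P$ to be the uncorrupted part and keep $y$ fixed.

\begin{theorem} \label{th:lower}
    Let $\tau<1/(1+\sigma)$.
    All Fermat--Weber points of all $\tau$-corruptions of a sample $(A,w)$ lie in the bounded set
    \[K_{\tau,A,w}:=\left\{x\in\RR^d:\gamma(x)\leq\frac{S_{A,w}(\0)}{(1-(1+\sigma)\tau)\,w_A}\right\}.\]
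\end{theorem}

\begin{proof}
    Let $x$ be a Fermat--Weber point of a corruption as in \eqref{eq:corruption}.
    Lemma~\ref{lem:key} with $(P,p)=(D,u)$ and $(Q,q)=(C',\bar w')$, followed by \eqref{eq:skew}, gives
    \begin{equation} \label{eq:stay}
        (u_D-\sigma\bar w_C)\,\gamma(x-y)\leq S_{D,u}(y)\leq S_{A,w}(y)\quad\text{for all }y\in\RR^d.
    \end{equation}
    Here $u_D-\sigma\bar w_C\geq(1-(1+\sigma)\tau)\,w_A>0$.
    Take $y=\0$.
\end{proof}

For $1/(1+\sigma)<\tau<1$, Theorem~\ref{th:upper} applies to any sample with $(C,\bar w)=(A,\tau w)$.
The two theorems therefore give the main result of~\cite{CP}.

\begin{corollary}[Com\u{a}neci and Plastria] \label{cor:main}
    Under any finite gauge of skewness $\sigma$, the breakdown point of the Fermat--Weber point equals $1/(1+\sigma)$.
\end{corollary}

\begin{remark}
    The quantitative estimate of~\cite[section~4]{CP} is also contained in \eqref{eq:stay}.
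    Take $y\in\FW_\gamma(A,w)$ and put $R:=\max_{b\in\FW_\gamma(A,w)}\max_{a\in A}\gamma(b-a)$.
    By \eqref{eq:skew} we have $S_{D,u}(y)\leq(1+\sigma)u_DR$.
    Hence both $\gamma(x-y)$ and $\gamma(y-x)$ are at most
    \[\sigma\gamma(x-y)\leq\frac{u_D\,\sigma(1+\sigma)R}{u_D-\sigma\bar w_C}
      =\left(\frac{\sigma\bar w_C}{w_A-(1+\sigma)\bar w_C}+1\right)\sigma(1+\sigma)R,\]
    which is the constant $\kappa$ obtained there.
\end{remark}

\section{Uniform robustness} \label{sec:uniform}

Polyhedral gauges are shown in~\cite{CP} to be uniformly robust by means of elementary convex sets.
The authors suggest in their final remarks that polyhedrality near $-\SD_\gamma$ might be enough.
This is indeed so, because by Lemma~\ref{lem:key} the estimate can escape only in these directions.

\begin{proposition} \label{prop:polyhedral}
    Suppose that each point of $-\SD_\gamma$ has a neighbourhood on which $\gamma$ is the maximum of finitely many linear forms.
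    Then $\gamma$ is uniformly robust.
    In particular, this holds for polyhedral gauges.
\end{proposition}

\begin{proof}
    Otherwise some sample $(A,w)$ has corruptions, with replaced weights $t_n<w_A/(1+\sigma)$, having Fermat--Weber points $x_n$ with $\gamma(x_n)\to\infty$.
    We may assume that $x_n/\gamma(x_n)\to r$, where $\gamma(r)=1$.
    Lemma~\ref{lem:key} with $y=\0$ gives
    \[\frac{w_A}{1+\sigma}\bigl(\sigma\gamma(x_n)-\gamma(-x_n)\bigr)
      \leq(w_A-t_n)\gamma(x_n)-t_n\gamma(-x_n)\leq S_{A,w}(\0).\]
    Dividing by $\gamma(x_n)$ and passing to the limit, we get $\gamma(-r)\geq\sigma$.
    Thus $\gamma(-r)=\sigma$ and $r/\sigma\in-\SD_\gamma$.

    By homogeneity, $\gamma$ is the maximum of finitely many linear forms $\ell_i$ on an open cone containing $r$.
    After shrinking the cone, we may keep only the forms with $\ell_i(r)=1$.
    For large $n$ and all $a\in A$, both $x_n-a$ and $x_n-r-a$ lie in this cone, so $\gamma(x_n-r-a)=\gamma(x_n-a)-1$.
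    For an arbitrary point $c$ we have $\gamma(x_n-r-c)\leq\gamma(x_n-c)+\sigma$.
    Moving from $x_n$ to $x_n-r$ therefore lowers the corrupted objective by at least $(w_A-t_n)-\sigma t_n>0$, a contradiction.
\end{proof}

\begin{example}
    Let $B_\gamma\subset\RR^2$ be the convex hull of the Euclidean unit disc and the point $(2,0)$.
    Then $\|x\|/2\leq\gamma(x)\leq\|x\|$, with equality on the left exactly on the ray through $(2,0)$.
    Since $\gamma(-1,0)=1$, we have $\sigma=2$ and $\SD_\gamma=\{(-1,0)\}$.
    Near $(2,0)$ the boundary of $B_\gamma$ consists of two segments, so $\gamma$ is uniformly robust without being polyhedral.
    Symmetry is therefore essential in the next section, even in the plane.
\end{example}

\section{Uniform robustness for norms} \label{sec:norms}

For norms, the converse of Proposition~\ref{prop:polyhedral} is proved in~\cite{CP} in the plane and conjectured in all dimensions.
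We prove it using three classical facts.
\begin{itemize}
    \item Every $x$ has a \emph{supporting form}, that is, a linear form $m\leq\gamma$ with $m(x)=\gamma(x)$.
    \item The ball $B_\gamma$ is the closed convex hull of its exposed points (Straszewicz; see~\cite[\S18]{Rockafellar}). Here $e$ is \emph{exposed} by a linear form $\ell\leq\gamma$ if it is the only point of $B_\gamma$ at which $\ell=1$.
    \item If countably many closed sets cover $\RR^d$, then the union of their interiors is dense (Baire).
\end{itemize}
Let $E$ be the set of exposed points of $B_\gamma$.
For an integer $k\geq1$, let $F_k$ be the closed set of all $a\in\RR^d$ such that
\begin{equation} \label{eq:slope}
    \gamma(a+(k+t)e)=\gamma(a+ke)+t\quad\text{for all }e\in E\text{ and }t\geq0.
\end{equation}

\begin{lemma} \label{lem:cover}
    If $\gamma$ is a uniformly robust norm, then the sets $F_k$ cover $\RR^d$.
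\end{lemma}

\begin{proof}
    Clearly $\0\in F_1$.
    Given $a\neq\0$, consider the sample $\{\0,-a\}$ with unit weights.
    Choose $k$ such that $\gamma<k$ at all Fermat--Weber points of its $\tau$-corruptions with $\tau<1/2$.
    Let $e\in E$ be exposed by $\ell$, let $m$ be a supporting form at $a+ke$, and put $s:=\max_{B_\gamma}(\ell+m)\in[0,2]$.
    By symmetry, $(\ell+m)(h)\geq-s\gamma(h)$ for all $h$, so
    \[\gamma(ke+h)+\gamma(a+ke+h)+s\gamma(h)\geq\gamma(ke)+\gamma(a+ke).\]
    Thus $ke$ is a Fermat--Weber point of the points $\0,-a,ke$ with weights $1,1,s$.
    With the weights multiplied by $2/(2+s)$, these points form an $s/(2+s)$-corruption of the sample.
    The choice of $k$ forces $s=2$.
    Hence $\ell=m=1$ at some point of $B_\gamma$, and this point must be $e$.
    Evaluating $m\leq\gamma$ at $a+(k+t)e$ now gives ``$\geq$'' in \eqref{eq:slope}, and the triangle inequality gives ``$\leq$''.
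\end{proof}

\begin{theorem}
    The uniformly robust norms on $\RR^d$ are exactly the polyhedral ones.
\end{theorem}

\begin{proof}
    By Proposition~\ref{prop:polyhedral} and Straszewicz's theorem, it suffices to show that $E$ is finite when $\gamma$ is a uniformly robust norm.
    Suppose instead that distinct points $e_n\in E$ converge to some $z$.
    The linear spans of $\{e_n-z:n\geq N\}$ decrease with $N$, so for large $N$ they equal a fixed subspace $L\neq\{\0\}$.
    Define the Lipschitz function
    \[g(a):=\inf_{\lambda>0}\bigl(\gamma(a+\lambda z)-\lambda\bigr)\geq-\gamma(a).\]
    The expression under the infimum is non-increasing in $\lambda$.
    It is eventually constant by Lemma~\ref{lem:cover}, since \eqref{eq:slope} extends to $e=z$ by continuity.
    So the infimum is always attained.

    Let $a$ be an interior point of some $F_k$, and let $m$ be a supporting form at $x:=a+(k+1)z$.
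    For large $n$ we have $x-(k+1)e_n\in F_k$, so \eqref{eq:slope} gives $\gamma(x-e_n)=\gamma(x)-1$.
    Hence $1\leq m(e_n)\leq\gamma(e_n)=1$.
    It follows that $m(z)=1$ and that $m$ vanishes on $L$.
    For every $b\in L$ we obtain
    \[g(a)\leq\gamma(x)-(k+1)=m(a)=m(a-b)\leq\gamma(a-b).\]
    By Baire's theorem such points $a$ are dense, and letting $a\to b$ yields $g(b)\leq0$.
    As the infimum is attained, $z+b/\lambda\in B_\gamma$ for some $\lambda>0$.

    Applying this to the vectors of a basis of $L$ and their negatives, we see that $B_\gamma$ contains a neighbourhood of $z$ in $z+L$.
    For large $n$, the point $e_n$ is then the midpoint of a non-degenerate segment in $B_\gamma$, so it is not exposed.
    This is a contradiction.
\end{proof}

\section{Final remarks}

The proof of Lemma~\ref{lem:key} uses neither homogeneity nor additivity along segments, so it also applies to losses other than gauges.
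It is conjectured in~\cite{CP} that an M-estimator has the same breakdown point as the Fermat--Weber point of its horizon function.
For convex losses our argument proves this with little change.
Related results for M-quantiles appear in~\cite{KP2}.

\begin{proposition}
    Let $\rho:\RR^d\to\RR$ be convex, and suppose that $\gamma(x):=\lim_{t\to\infty}\rho(tx)/t$ is a finite gauge of skewness $\sigma$.
    Then the estimator given by the minimizers of $\sum_{a\in A}w_a\rho(x-a)$ has breakdown point $1/(1+\sigma)$.
\end{proposition}

\begin{proof}
    Convexity implies $\rho(x+h)\leq\rho(x)+\gamma(h)$ for all $x,h$ \cite[Corollary~8.5.1]{Rockafellar}.
    In particular $\rho$ is Lipschitz, so the limit defining $\gamma$ is uniform on compact sets, and $\rho(x)/\gamma(x)\to1$ as $\gamma(x)\to\infty$.
    In place of \eqref{eq:triangles} we have $\rho(x-a)\geq\rho(x-y)-\gamma(a-y)$ and $\rho(x-b)\geq\rho(y-b)-\gamma(y-x)$.
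    The proof of Lemma~\ref{lem:key} then shows that a minimizer $x$ for $(P,p)+(Q,q)$ satisfies
    \[p_P\,\rho(x-y)-q_Q\,\gamma(y-x)\leq\sum_{a\in P}p_a\bigl(\gamma(a-y)+|\rho(y-a)|\bigr).\]

    With the choices made for Theorem~\ref{th:upper}, the right side is independent of $M$, and the left side is $(\bar w_C-u_D/\sigma)M+o(M)$ uniformly for $x\in U$.
    Hence $U$ contains no minimizer when $M$ is large.

    With the choices made for Theorem~\ref{th:lower} and $y=\0$, the right side is at most the corresponding sum over $(A,w)$.
    The left side is at least $(1-(1+\sigma)\tau-o(1))\,w_A\gamma(x)$ as $\gamma(x)\to\infty$, uniformly over the $\tau$-corruptions.
    Hence their minimizers lie in a common bounded set.
\end{proof}

\end{document}
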